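\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathscr A}
\newcommand{\D}{\mathscr D}
\newcommand{\Sc}{\mathscr S}
\newcommand{\Ts}{\mathscr T}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Uc}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vn}{\vec n}
\newcommand{\vp}{\vec p}
\newcommand{\vq}{\vec q}
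\newcommand{\vs}{\vec s}
\newcommand{\vi}{{\vec\imath}}
\newcommand{\vj}{{\vec\jmath}}
\newcommand{\vh}{{\vec h}}
\newcommand{\vl}{{\vec l}}
\newcommand{\vD}{\vec D}
\newcommand{\vE}{\vec E}
\newcommand{\vF}{\vec F}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Atau}{\dot A^{\vs,\tau}_{\vp,\vq,\pi}}
\newcommand{\atau}{\dot a^{\vs,\tau}_{\vp,\vq,\pi}}

\begin{document}

\title[A scalar proof of the matrix-weighted $T(1)$ theorem]{A Scalar Proof of the $T(1)$ Theorem on Matrix-Weighted Multi-Parameter Besov--Triebel--Lizorkin-Type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $T(1)$ theorem of Bu, Chen, Hyt\"onen, Yang, and Yuan [arXiv 2026] on matrix-weighted multi-parameter Besov--Triebel--Lizorkin-type spaces. Along the way we obtain their strong maximal theorem, almost diagonal theorem, and $\varphi$-transform characterisation, all in the original ranges of parameters.

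The weight $V$ enters only through the scalar kernel $K(x,y)=|V(x)V(y)^{-1}|$ and the inequality $K(x,y)\le K(x,z)K(z,y)$. This inequality is enough to bound the associated maximal operator, to extrapolate it, and to iterate it over the parameters. The proof needs no reducing operators, convex bodies, measurable selections, Carleson embeddings, or molecules. The only weighted result that we quote for it is the scalar reverse H\"older inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bu, Chen, Hyt\"onen, Yang, and Yuan \cite{BCHYY} recently built a theory of multi-parameter Besov--Triebel--Lizorkin-type spaces $\Atau(V)$ with a matrix weight $V$. Two lines of research meet in their work:
\begin{enumerate}[\rm(i)]
\item\label{it:max} maximal inequalities with matrix weights;
\item\label{it:disc} discretisation of function spaces and singular integrals.
\end{enumerate}
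We show that an elementary treatment of the first makes the second almost as short as it is without weights. We begin with the results closest to ours.

\subsubsection*{Maximal inequalities: \eqref{it:max}}
The matrix-weighted maximal theorem for cubes is due to Christ and Goldberg \cite{CG,Gold}, and a rescaled version for all $p\in(0,\infty)$ to Kakaroumpas and Nieraeth \cite{KN}. The Christ--Goldberg operator turns vectors into scalars, so it cannot be composed with itself. The usual remedy is to enlarge its range. Bownik and Cruz-Uribe \cite{BC} used convex-set-valued functions to prove extrapolation. Their method led to the strong maximal theorem of Vuorinen \cite{Vuo} and to the Fefferman--Stein inequality of Kakaroumpas and Soler i Gibert \cite{KS}, both for exponents above one. Cen and Lu \cite{CL} treat a related operator on cubes by sparse domination.

For $p\le1$, the strong maximal theorem is proved in \cite{BCHYY} with a maximal function whose values are measurably selected reducing operators. Most recently, Waters \cite{Wat} introduced $L^s$ averages of convex bodies. With them he proves rescaled maximal and extrapolation theorems for cubes and rectangles, and he deduces vector-valued maximal bounds with an application to Triebel--Lizorkin-type sequence spaces. He also reports a different method for cubes, due to Kakaroumpas, Lappas, and Nieraeth, which we know only through his account.

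\subsubsection*{Function spaces and singular integrals: \eqref{it:disc}}
The $\varphi$-transform and almost diagonal matrices come from Frazier and Jawerth \cite{FJ}. The $T(1)$ theorem of David and Journ\'e \cite{DJ} was extended to product spaces by Journ\'e \cite{Jou}, and to Triebel--Lizorkin spaces by Frazier, Torres, and Weiss \cite{FTW}. For matrix weights, see \cite{BHYY2,BHYY3,FR} in one parameter and \cite{DKPS} for bi-parameter $L^p$ spaces. It was noted in \cite{BYYZ} that the lack of a rescaled matrix Fefferman--Stein inequality obstructs the classical approach to these spaces. A one-parameter theory without reducing operators was developed for operator weights in \cite{HLYY}, with an upper bound on $q$ in the pointwise-weighted Triebel--Lizorkin case.

\subsection{Scope of this work}

We take the main theorem of \cite{BCHYY} to be the $T(1)$ theorem on $\Atau(V)$, whose proof there rests on Sections 2--8 of that paper. It is Theorem \ref{thm:T1} below. We cover all $\vp\in(0,\infty)^k$, $\vq\in(0,\infty]^k$, $\vs\in\R^k$, and $\tau\ge0$ in the three ``main cases'' of \cite{BCHYY}, with the same smoothness and cancellation thresholds.

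The principal intermediate theorems of \cite{BCHYY} also come out at full strength. These are the strong maximal theorem (Remark \ref{rem:strong}), the almost diagonal theorem (Theorem \ref{thm:AD}), and the $\varphi$-transform characterisation (Theorem \ref{thm:phi} and Remark \ref{rem:doubling}). The equivalence with the quasi-norms defined by reducing operators is no longer needed, but we recover it in Appendix \ref{app}. We do not revisit the remaining topics of \cite{BCHYY}, such as Carleson embeddings for general multipliers, sharpness examples, identifications with classical spaces, and Sobolev embeddings.

\subsection{An overview of content and methods}

In Section \ref{sec:max}, we shrink the domain of the maximal operator instead of enlarging its range. We work with
\[
M_Kf(x)=\sup_{Q\ni x}\fint_QK(x,y)|f(y)|\,dy,\qquad\text{where}\quad K(x,y)\le K(x,z)K(z,y).
\]
This operator maps scalar functions to scalar functions, so it can be iterated. The class of such kernels is stable under powers, transposition, restriction to slices, and conjugation by scalar weights. Hence three classical scalar arguments apply to it: principal cubes, the Rubio de Francia algorithm, and iteration over the coordinates. They give a Fefferman--Stein inequality for rectangles and all $p>0$ (Theorem \ref{thm:FS}). In view of \cite{KS,Wat}, our contribution here is the proof, not the type of inequality.

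In Section \ref{sec:AD}, we deduce that one positive operator $\Uc$ is bounded. It dominates pointwise both the almost diagonal matrices and, in Section \ref{sec:phi}, the $\varphi$-transform and its inverse. This replaces the Carleson embeddings, their duals, and the passage to reducing operators in \cite{BCHYY}.

In Section \ref{sec:T1}, we check directly that the matrix of a singular integral is almost diagonal. We use neither the multi-parameter molecules of \cite{BCHYY} nor the one-parameter atom-to-molecule theorem quoted there from \cite{BHYY3}.

Besides elementary Fourier analysis and Lebesgue differentiation, we use three classical facts.
\begin{enumerate}[\rm(1)]
\item The Hardy--Littlewood and strong maximal operators are bounded on $L^p$ for $p>1$.
\item There are $3^n$ dyadic systems in $\R^n$ such that every cube lies in a cube of comparable size from one of them.
\item If $1<p<\infty$ and $w>0$ satisfies $\ave{w}_{p,Q}\ave{w^{-1}}_{p',Q}\le\Lambda$ for all cubes $Q\subset\R^n$, then $\ave w_{p+\eps,Q}\le C\ave w_{p,Q}$, where $\eps,C>0$ depend only on $n,p,\Lambda$. This is the reverse H\"older inequality \cite{CF}; the averages are defined below.
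\end{enumerate}

\subsection{Notation}
\begin{itemize}
\item $\R^{\vn}:=\R^{n_1}\times\dots\times\R^{n_k}$. A \emph{rectangle} is a product $R=R_1\times\dots\times R_k$ of cubes. Its centre is $c_R$ and its lower left corner is $a_R$.
\item $\D_{\vj}$ consists of the dyadic rectangles with $\ell(R_\nu)=2^{-j_\nu}$ for each $\nu$, and $\D:=\bigcup_{\vj\in\Z^k}\D_{\vj}$.
\item $\Omega_{\vj}$ is the union of the $R\in\D_{\vj}$ contained in $\Omega$.
\item Inequalities, positive and negative parts, and integer parts of vectors are taken componentwise. Also $2^{\vj}x:=(2^{j_\nu}x_\nu)_{\nu=1}^k$ and $\N:=\{0,1,\dots\}$.
\item $|\cdot|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\ave f_{p,R}:=(\fint_R|f|^p)^{1/p}$, with the usual meaning for $p=\infty$.
\item $p'$ is the conjugate exponent if $p>1$, and $p':=\infty$ if $p\le1$.
\item The pairing $\pair{\cdot}{\cdot}$ is bilinear.
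\end{itemize}
Implicit constants may depend on the fixed parameters and on the weight constant.

\section{Maximal inequalities}\label{sec:max}

This section contains all the weighted analysis needed for the main theorem. Subsection \ref{ss:kernels} deals with scalar kernels in one parameter, and Subsection \ref{ss:matrix} with matrix weights in several parameters.

\subsection{Submultiplicative kernels}\label{ss:kernels}

\begin{definition}
A Borel function $K:\R^n\times\R^n\to(0,\infty)$ is a \emph{submultiplicative kernel} if
\begin{equation}\label{eq:sub}
K(x,y)\le K(x,z)K(z,y)\qquad\text{for all }x,y,z.
\end{equation}
For cubes $Q$, points $x\in\R^n$, and $1<p<\infty$, put
\[
E^K_Qf(x):=\fint_QK(x,y)f(y)\,dy,\qquad M_Kf:=\sup_Q\one_QE_Q^K|f|,\qquad [K]_p:=\sup_Q\|E_Q^K\|_{L^p(Q)\to L^p(Q)}.
\]
\end{definition}

Rational cubes suffice in the definition of $M_K$, so measurability is not an issue. The transpose $K^*(x,y):=K(y,x)$ is submultiplicative, and $[K^*]_{p'}=[K]_p$.

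The next proof adapts Goldberg's stopping time argument \cite{Gold}. A well-chosen point $z_Q\in Q$ takes over the role of the reducing operator.

\begin{lemma}\label{lem:max}
Let $1<p<\infty$ and let $K$ be submultiplicative with $[K]_p\le\Lambda$. Then $\|M_Kf\|_p\le C\|f\|_p$, where $C$ depends only on $n,p,\Lambda$.
\end{lemma}

\begin{proof}
Fix $z$ and let $w:=K(\cdot,z)$. By \eqref{eq:sub}, $w(x)/w(y)\le K(x,y)$. So $E_Q^K$ dominates the rank-one operator $f\mapsto w\fint_Qf/w$, which gives $\ave w_{p,Q}\ave{w^{-1}}_{p',Q}\le\Lambda$. The reverse H\"older inequality and $1\le\ave w_{1,Q}\ave{w^{-1}}_{p',Q}$ now yield
\[
\ave w_{p+\eps,Q}\lesssim\ave w_{p,Q}\le\Lambda\ave w_{1,Q},
\]
uniformly in $z$. The same applies to $K^*$ and $p'$. Since $\fint_Q\fint_QK\le\Lambda$, some $z_Q\in Q$ satisfies $\ave{K(\cdot,z_Q)}_{1,Q}+\ave{K(z_Q,\cdot)}_{1,Q}\le2\Lambda$. Therefore
\begin{equation}\label{eq:zQ}
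\ave{K(\cdot,z_Q)}_{p+\eps,Q}+\ave{K(z_Q,\cdot)}_{p'+\eps,Q}\lesssim1.
\end{equation}

Let $0\le f\in L^p$ and $u:=(p'+\eps)'<p$. By \eqref{eq:zQ} and H\"older's inequality,
\[
\lambda_Q:=E_Q^Kf(z_Q)\lesssim\ave f_{u,Q}.
\]
It suffices to estimate the supremum over the cubes of side at most $2^N$ in one dyadic system, uniformly in $N$. Call the cubes of side $2^N$ \emph{principal}. If $Q$ is principal, so are the maximal dyadic $R\subset Q$ with $E_R^Kf(z_Q)>2\lambda_Q$. These are Calder\'on--Zygmund cubes of the single function $K(z_Q,\cdot)f$, so they cover at most half of $Q$. The uncovered parts $G_Q\subset Q$ are pairwise disjoint.

If $Q$ is the smallest principal cube containing a dyadic cube $R$, then \eqref{eq:sub} gives
\[
E_R^Kf(x)\le K(x,z_Q)E_R^Kf(z_Q)\le2\lambda_QK(x,z_Q).
\]
Summing over the principal cubes and using \eqref{eq:zQ}, we obtain
\[
\int\sup_R\one_R(E_R^Kf)^p\lesssim\sum_Q\lambda_Q^p\int_QK(x,z_Q)^p\,dx\lesssim\sum_Q|G_Q|\ave f_{u,Q}^p\le\int M(f^u)^{p/u}\lesssim\|f\|_p^p,
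\]
where $M$ is the Hardy--Littlewood maximal operator.
\end{proof}

The vector-valued extension follows the scalar proof of Rubio de Francia's extrapolation theorem; see \cite{CMP}. The point is that conjugating $K$ by a \emph{scalar} weight is enough to change the exponent.

\begin{lemma}\label{lem:vector}
Let $Z=L^{q_1}(\cdots(L^{q_l}(L^\infty)))$ be an iterated Lebesgue space over $\sigma$-finite measure spaces, where $l\ge0$, all $q_i\in(1,\infty)$, and the factor $L^\infty$ may be absent. Under the assumptions of Lemma \ref{lem:max}, $M_K$ is bounded on $L^p(\R^n;Z)$. The bound depends only on $n,p,\Lambda$, and the $q_i$.
\end{lemma}

\begin{proof}
We use induction on $l$, for all $p$ and $K$ at once. For $l=0$, apply Lemma \ref{lem:max} and $\|M_Kf\|_Z\le M_K\|f\|_Z$. Let $l\ge1$ and $q:=q_1$. The case $p=q$ follows from the induction hypothesis and Fubini's theorem.

For general $p$, let $\|f\|_{L^p(Z)}=1$, and let $h\ge0$ with $\|h\|_{p'}=1$. Pick strictly positive $u_0\ge\|f\|_Z$ and $v_0\ge h$ with $\|u_0\|_p,\|v_0\|_{p'}\le2$. Let $C$ bound $M_K$ on $L^p$ and $M_{K^*}$ on $L^{p'}$, and set
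\[
u:=\sum_{i\ge0}\frac{M_K^iu_0}{(2C)^i},\qquad v:=\sum_{i\ge0}\frac{M_{K^*}^iv_0}{(2C)^i},\qquad w:=v^{1/q}u^{-1/q'},
\]
with $w:=1$ on the null set where $uv=\infty$. Then $\|u\|_p,\|v\|_{p'}\le4$, $M_Ku\le2Cu$, and $M_{K^*}v\le2Cv$.

The kernel $L(x,y):=w(x)K(x,y)/w(y)$ is submultiplicative, and Schur's test shows that $[L]_q\lesssim1$. Indeed, for $g\ge0$,
\[
\int_Q(wE_Q^Kg)^q\le\int_Qw^q(E_Q^Ku)^{q-1}E_Q^K(g^qu^{1-q})\lesssim\int_QvE_Q^K(g^qu^{1-q})\lesssim\int_Qvg^qu^{1-q}=\int_Q(wg)^q.
\]
Note that $wM_Kf=M_L(wf)$ and $(wu)^q=(v/w)^{q'}=uv$. Hence the case $p=q$, applied to $L$, gives
\[
\int\|M_Kf\|_Z\,h\le\|M_L(wf)\|_{L^q(Z)}\|v/w\|_{q'}\lesssim\|wu\|_q\|v/w\|_{q'}=\int uv\le16.\qedhere
\]
\end{proof}

\subsection{Multi-parameter matrix weights}\label{ss:matrix}

A \emph{matrix weight} is a measurable function $V$ on $\R^{\vn}$ whose values are positive definite $m\times m$ matrices. After a change on a null set, $V$ is Borel and everywhere invertible. From now on,
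\[
K(x,y):=|V(x)V(y)^{-1}|.
\]
This kernel satisfies \eqref{eq:sub}, and
\begin{equation}\label{eq:move}
|V(x)e|\le K(x,y)|V(y)e|\qquad\text{for all }e\in\C^m.
\end{equation}
For $0<p<\infty$, we write $V\in\A_p$ if
\[
[V]_{\A_p}:=\sup_{R\text{ rectangle}}\Big(\fint_R\ave{K(x,\cdot)}_{p',R}^p\,dx\Big)^{1/p}<\infty.
\]

\begin{definition}[\cite{BCHYY}]\label{def:cases}
Let $\vp\in(0,\infty)^k$ and $\vq\in(0,\infty]^k$. Let $X=(L^{\vp}\ell^{\vq})_\pi$ be the space of sequences $\{g_{\vj}(x)\}_{\vj\in\Z^k}$ obtained by iterating the $2k$ quasi-norms $L^{p_\nu}(dx_\nu)$ and $\ell^{q_\nu}(j_\nu)$ in an order $\pi$, the leftmost being outermost.

The \emph{tail} of $X$ is the string that starts at the leftmost factor $L^{p_\nu}$. The order is \emph{admissible} if no finite exponent follows an infinite one in the tail. Let $r_0$ be the least exponent in the tail, and $r:=\min(1,r_0)$. The \emph{main cases} are those in which $\pi$ is admissible and one of the following holds:
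\begin{enumerate}[\rm(a)]
\item $V\equiv I$;
\item all $p_\nu$ equal $p$, $V\in\A_p$, and $X=\ell^{\vq}L^p$;
\item all $p_\nu$ equal $p$, $V\in\A_p$, and $X=L^p\ell^{\vq}$.
\end{enumerate}
\end{definition}

We write $X_a$ for the space obtained from $X$ by dividing all exponents by $a$. Thus $\||g|^a\|_{X_a}=\|g\|_X^a$.

\begin{theorem}\label{thm:FS}
In each of the main cases, if $0<a\le1$ and $a<r_0$, then the operator
\[
\Mc_ag(x):=\sup_{\text{rectangles }R\ni x}\ave{K(x,\cdot)g}_{a,R}
\]
satisfies $\|\{\Mc_ag_{\vj}\}\|_X\lesssim\|\{g_{\vj}\}\|_X$.
\end{theorem}

\begin{proof}
Fix $\nu$ and write $x=(s,x')$, where $s=x_\nu$. Let $M_\nu$ be the maximal operator in the variable $s$ with the submultiplicative kernel
\[
K_{x'}(s,t):=K((s,x'),(t,x'))^a.
\]
Travel from $x$ to $y$ by changing one coordinate at a time, and apply \eqref{eq:sub} at each step. For $k=2$, this reads
\[
K(x,y)\le K((x_1,x_2),(y_1,x_2))\,K((y_1,x_2),(y_1,y_2)).
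\]
Averaging in $y_k,\dots,y_1$ in turn, as in \cite{JMZ}, we get
\begin{equation}\label{eq:iterate}
(\Mc_ag)^a\le M_1M_2\cdots M_k(|g|^a).
\end{equation}
It remains to bound each $M_\nu$ on $X_a$.

In case (a), $K\equiv1$. Freeze the variables to the left of the factor $L^{p_\nu/a}$, and apply Lemma \ref{lem:vector} with $Z$ the string to its right. This is allowed because $\pi$ is admissible and $a<r_0$.

In cases (b) and (c), Fubini's theorem lets us make $x_\nu$ the innermost space variable. Then $x'$ is among the frozen variables, and the same argument applies once we show that
\begin{equation}\label{eq:slice}
[K_{x'}]_{p/a}\le[V]_{\A_p}^a\qquad\text{for a.e.\ }x'.
\end{equation}
Since $a\le1$, we have $a(p/a)'\le p'$. For a rectangle $Q\times P$ and $f,g\ge0$ on $Q$, H\"older's inequality therefore gives
\[
\fint_Q\fint_Q\Big(\fint_P\fint_PK((s,\xi),(t,\eta))^a\,d\xi\,d\eta\Big)f(t)g(s)\,dt\,ds\le[V]_{\A_p}^a\ave f_{p/a,Q}\ave g_{(p/a)',Q}.
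\]
Let $P$ run through the dyadic cubes shrinking to $x'$. For a.e.\ $(s,x')$, the function $V(s,\cdot)$ tends to $V(s,x')$ in normalised measure on $P$. To see this, apply Lebesgue differentiation to $\one_U\circ V(s,\cdot)$ for $U$ in a countable base of open sets of matrices. Hence, for a.e.\ $x'$, the lower limit of the inner double average is at least $K_{x'}(s,t)$ for a.e.\ $s$ and $t$. Fatou's lemma proves \eqref{eq:slice}.
\end{proof}

\begin{remark}\label{rem:strong}
By \eqref{eq:sub} and \eqref{eq:zQ}, a kernel as in Lemma \ref{lem:max} also has $[K]_u\lesssim1$ for $u$ near $p$. So \eqref{eq:iterate}, \eqref{eq:slice}, and Lemma \ref{lem:max} show that, if $V\in\A_p$, $a\le1$, and $a<p$, then $\Mc_a$ is bounded on $L^u$ for $u$ near $p$, uniformly over bounded subsets of $\A_p$. Since $|V(x)V(y)^{-1}f(y)|\le K(x,y)|f(y)|$, this contains the strong maximal theorems of \cite{Vuo} and \cite[Section 4.6]{BCHYY}.
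\end{remark}

\section{Almost diagonal operators}\label{sec:AD}

We now turn Theorem \ref{thm:FS} into the one estimate on which the rest of the paper depends. Throughout Sections \ref{sec:AD}--\ref{sec:T1}, we fix one of the main cases, together with $\vs\in\R^k$ and $\tau\ge0$.

\begin{definition}
For a sequence of functions $g=\{g_{\vj}\}$, let
\[
\|g\|_*:=\sup_\Omega|\Omega|^{-\tau}\big\|\{2^{\vj\cdot\vs}\one_{\Omega_{\vj}}g_{\vj}\}\big\|_X,
\]
the supremum being over open sets with $0<|\Omega|<\infty$. For $t=\{t_R\}_{R\in\D}\subset\C^m$, let
\[
t_{\vj}:=\sum_{R\in\D_{\vj}}|R|^{-1/2}t_R\one_R,\qquad\|t\|_{\atau(V)}:=\|\{Vt_{\vj}\}\|_*.
\]
For $P\in\D_{\vj}$ and $R\in\D_{\vi}$, let
\[
\omega_{PR}:=2^{-(\vj-\vi)_+\cdot\vE-(\vi-\vj)_+\cdot\vF}\prod_{\nu=1}^k\Big(1+\frac{|c_{P_\nu}-c_{R_\nu}|}{\ell(P_\nu)\vee\ell(R_\nu)}\Big)^{-D_\nu}.
\]
A scalar matrix $\{b_{PR}\}$ is \emph{$(\vD,\vE,\vF)$-almost diagonal} if $|b_{PR}|\lesssim\omega_{PR}$.
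\end{definition}

\begin{theorem}\label{thm:AD}
Let $B$ be $(\vD,\vE,\vF)$-almost diagonal, where
\begin{equation}\label{eq:DEF}
\vD>\frac{\vn}r+\tau\vn,\qquad\vE>\frac{\vn}2+\tau\vn+\vs,\qquad\vF>\frac{\vn}r-\frac{\vn}2-\vs.
\end{equation}
For $t\in\atau(V)$, the series $(Bt)_P=\sum_Rb_{PR}t_R$ converge absolutely, and $B$ is bounded on $\atau(V)$.
\end{theorem}

Given \eqref{eq:DEF}, fix $a\in(0,r)$ such that \eqref{eq:DEF} still holds with $a$ in place of $r$. For $x\in P\in\D_{\vj}$, define
\[
(\Uc g)_{\vj}(x):=\Big[\sum_{\vi\in\Z^k}\sum_{R\in\D_{\vi}}\Big(\omega_{PR}\frac{|R|^{1/2}}{|P|^{1/2}}\ave{K(x,\cdot)g_{\vi}}_{a,R}\Big)^a\Big]^{1/a}.
\]
In the following proof, the grouping of rectangles is that of \cite{BHYY2,FJ}, and the enlargement of $\Omega$ is that of \cite{BCHYY}.

\begin{proposition}\label{prop:U}
We have $\|\Uc g\|_*\lesssim\|g\|_*$.
\end{proposition}

\begin{proof}
Fix $\Omega$. For $\vh\in\Z^k$ and $\vl\in\N^k$, let $P^{\vh,\vl}$ be the open rectangle obtained by dilating each $P_\nu$ about its centre by the factor $2^{l_\nu+(h_\nu)_-+2}$. Let $\Omega^{\vh,\vl}$ be the union of these rectangles over all dyadic $P\subset\Omega$. On this open set, the strong maximal function of $\one_\Omega$ is $\gtrsim2^{-(\vl+\vh_-)\cdot\vn}$. Hence, for every $\eps>0$,
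\begin{equation}\label{eq:enlarge}
|\Omega^{\vh,\vl}|\lesssim_\eps2^{(1+\eps)(\vl+\vh_-)\cdot\vn}|\Omega|.
\end{equation}

Let $x\in P\in\D_{\vj}$ with $P\subset\Omega$. Consider the group of all $R\in\D_{\vj+\vh}$ such that
\[
2^{l_\nu}\le1+\frac{|c_{P_\nu}-c_{R_\nu}|}{\ell(P_\nu)\vee\ell(R_\nu)}<2^{l_\nu+1}\qquad\text{for all }\nu.
\]
These rectangles are disjoint and lie in $P^{\vh,\vl}$, hence also in $(\Omega^{\vh,\vl})_{\vj+\vh}$. They satisfy
\[
\frac{|P^{\vh,\vl}|}{|R|}\sim2^{(\vl+\vh_+)\cdot\vn},\qquad\omega_{PR}\frac{|R|^{1/2}}{|P|^{1/2}}\lesssim2^{-\vl\cdot\vD-\vh_-\cdot(\vE-\frac{\vn}2)-\vh_+\cdot(\vF+\frac{\vn}2)}.
\]
Put $g_{\vi}^{\vh,\vl}:=2^{\vi\cdot\vs}\one_{(\Omega^{\vh,\vl})_{\vi}}g_{\vi}$. Adding the integrals over each group into one integral over $P^{\vh,\vl}$, we find that
\[
2^{\vj\cdot\vs}\one_{\Omega_{\vj}}(\Uc g)_{\vj}\lesssim\Big[\sum_{\vh,\vl}\big(\kappa_{\vh,\vl}\,\Mc_ag_{\vj+\vh}^{\vh,\vl}\big)^a\Big]^{1/a},
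\]
where
\[
\kappa_{\vh,\vl}:=2^{-\vl\cdot(\vD-\frac{\vn}a)-\vh_-\cdot(\vE-\frac{\vn}2-\vs)-\vh_+\cdot(\vF+\frac{\vn}2+\vs-\frac{\vn}a)}.
\]
Let $u$ be the minimum of $a$ and all exponents of $X$. Then $\ell^u\subset\ell^a$, and $X_u$ is a normed space invariant under shifts of $\vj$. By Theorem \ref{thm:FS} and \eqref{eq:enlarge},
\[
\big\|\{2^{\vj\cdot\vs}\one_{\Omega_{\vj}}(\Uc g)_{\vj}\}\big\|_X^u\lesssim\sum_{\vh,\vl}\kappa_{\vh,\vl}^u\|g^{\vh,\vl}\|_X^u\lesssim|\Omega|^{\tau u}\|g\|_*^u\sum_{\vh,\vl}\big(\kappa_{\vh,\vl}2^{(1+\eps)\tau(\vl+\vh_-)\cdot\vn}\big)^u.
\]
By the choice of $a$, the last series converges for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AD}]
Let $g_{\vi}:=|Vt_{\vi}|$. By \eqref{eq:move}, $|R|^{-1/2}|V(x)t_R|\le K(x,y)g_{\vi}(y)$ for all $y\in R\in\D_{\vi}$. Since $a\le1$, it follows that
\begin{equation}\label{eq:dom}
|P|^{-1/2}\sum_{R\in\D}\omega_{PR}|V(x)t_R|\le(\Uc g)_{\vj}(x),\qquad x\in P\in\D_{\vj}.
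\end{equation}
By Proposition \ref{prop:U}, the right side is finite for a.e.\ $x$. As $V(x)$ is invertible, $\sum_R\omega_{PR}|t_R|<\infty$. Moreover, $|V(Bt)_{\vj}|\lesssim(\Uc g)_{\vj}$, so the same proposition gives the norm bound.
\end{proof}

\section{The $\varphi$-transform characterisation}\label{sec:phi}

In this section we transfer Proposition \ref{prop:U} from sequences to distributions.

Let $\Sc_0$ consist of the Schwartz functions on $\R^{\vn}$ whose Fourier transforms vanish to infinite order on each set $\{\xi_\nu=0\}$. A \emph{Littlewood--Paley function} is a tensor product $\varphi=\bigotimes_\nu\varphi^{(\nu)}$ of Schwartz functions whose Fourier transforms are supported in $\{\frac12\le|\xi_\nu|\le2\}$ and have no zeros in $\{\frac35\le|\xi_\nu|\le\frac53\}$. Two such functions form a \emph{pair} if
\[
\sum_{\vj}\overline{\widehat\varphi(2^{\vj}\xi)}\widehat\psi(2^{\vj}\xi)=1\qquad\text{whenever all }\xi_\nu\ne0.
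\]
Every $\varphi$ has a partner, given by $\widehat\psi=\widehat\varphi/\sum_{\vj}|\widehat\varphi(2^{\vj}\cdot)|^2$. Write $\varphi_{\vj}:=2^{\vj\cdot\vn}\varphi(2^{\vj}\cdot)$ and $\widetilde\varphi:=\overline{\varphi(-\cdot)}$. For $R\in\D_{\vj}$, write $\varphi_R:=|R|^{1/2}\varphi_{\vj}(\cdot-a_R)$.

\begin{definition}
The space $\Atau(V)^\varphi$ consists of the $\C^m$-valued $f\in\Sc_0'$ for which the quasi-norm $\|\{V(\varphi_{\vj}*f)\}\|_*$ is finite.
\end{definition}

\begin{theorem}\label{thm:phi}
Let $\varphi,\psi,\varrho$ be Littlewood--Paley functions. The maps $S_\varphi f:=\{\pair f{\overline{\varphi_R}}\}_{R\in\D}$ and $T_\psi t:=\sum_Rt_R\psi_R$ are bounded as operators
\[
S_\varphi:\Atau(V)^{\widetilde\varphi}\to\atau(V),\qquad T_\psi:\atau(V)\to\Atau(V)^\varrho.
\]
If $(\varphi,\psi)$ is a pair, then $T_\psi S_\varphi$ is the identity. Consequently, $\Atau(V):=\Atau(V)^\varphi$ does not depend on $\varphi$.
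\end{theorem}

We need three unweighted facts. They go back to \cite{FJ,Pee}, and we include the proofs.

\begin{lemma}\label{lem:fourier}
Let $M,b\in(0,\infty)$.
\begin{enumerate}[\rm(i)]
\item\label{it:decay} If $\eta\in\Sc_0$ and $R\in\D_{\vi}$, then $|\pair\eta{\psi_R}|\le C_M(\eta)2^{-M|\vi|}(1+|2^{\vi}a_R|)^{-M}$ for a Schwartz seminorm $C_M$.
\item\label{it:repr} If $(\varphi,\psi)$ is a pair, then $f=\sum_R\pair f{\overline{\varphi_R}}\psi_R$. The series converges in $\Sc$ for $f\in\Sc_0$, and in $\Sc_0'$ for $f\in\Sc_0'$.
\item\label{it:peetre} If a $\C^m$-valued $f\in\Sc'$ has spectrum in $\prod_\nu\{|\xi_\nu|\le2^{j_\nu+1}\}$, then
\[
\sup_P|f|^b\lesssim\sum_{R\in\D_{\vj}}\big(1+|2^{\vj}(c_P-c_R)|\big)^{-M}\ave f_{b,R}^b,\qquad P\in\D_{\vj}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:decay}: Up to a constant, $\pair\eta{\psi_R}$ is $2^{\vi\cdot\vn/2}$ times the Fourier transform of $\widehat\eta(-2^{\vi}\cdot)\widehat\psi$ at the point $2^{\vi}a_R$. This function has fixed compact support. Each of its derivatives is $O(2^{-N|\vi|})$ for every $N$, since $\widehat\eta$ and its derivatives decay rapidly as any $|\xi_\nu|$ tends to $0$ or $\infty$. Now integrate by parts.

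\eqref{it:repr}: For $f\in\Sc_0$, the series converges absolutely in each Schwartz seminorm by \eqref{it:decay}. Expand $\widehat f\,\overline{\widehat\varphi(2^{-\vi}\cdot)}$ in a Fourier series on $2^{\vi}[-\pi,\pi]^{\vn}$. This shows that the sum over $R\in\D_{\vi}$ is $\psi_{\vi}*\widetilde\varphi_{\vi}*f$, and these functions add up to $f$. For distributions, apply this expansion, for the pair $(\overline\psi,\overline\varphi)$, to the test function.

\eqref{it:peetre}: By scaling and translation, let $P$ be the unit cube. Fix $\eta\in\Sc$ with compact spectrum and $|\eta|\ge1$ on $P$. Then $h:=\eta f$ is a Schwartz function with spectrum in a fixed compact set, so
\[
\|h\|_\infty\lesssim\|\widehat h\|_\infty\le\|h\|_1\le\|h\|_\infty^{1-b}\|h\|_b^b\qquad\text{if }b\le1.
\]
Thus $\|h\|_\infty\lesssim\|h\|_b$. For $b>1$ the same bound follows from $h=h*\gamma$ with a fixed $\gamma\in\Sc$. The decay of $\eta$ gives the claim.
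\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phi}]
Fix any $\vD,\vE,\vF$ as in \eqref{eq:DEF}, and let $x\in P\in\D_{\vj}$.

\emph{The operator $S_\varphi$.} Put $f_{\vi}:=\widetilde\varphi_{\vi}*f$, so that $(S_\varphi f)_{\vj}(x)=f_{\vj}(a_P)$. Apply Lemma \ref{lem:fourier}\eqref{it:peetre} with $b=a$ to the function $y\mapsto V(x)f_{\vj}(y)$, and then use \eqref{eq:move}. This gives
\[
|V(x)(S_\varphi f)_{\vj}(x)|\lesssim(\Uc\{|Vf_{\vi}|\})_{\vj}(x),
\]
and Proposition \ref{prop:U} applies.

\emph{The operator $T_\psi$.} Let $P_0$ be the unit cube. For large $M$, Lemma \ref{lem:fourier}\eqref{it:decay} gives $|\pair\eta{\psi_R}|\lesssim C_M(\eta)\omega_{P_0R}$. So the series $T_\psi t$ converges in $\Sc_0'$ by Theorem \ref{thm:AD}. For $R\in\D_{\vi}$, the function $\varrho_{\vj}*\psi_R$ vanishes unless all $|i_\nu-j_\nu|\le1$. In that case it is a rescaled translate of one of finitely many Schwartz functions, and $|\varrho_{\vj}*\psi_R(x)|\lesssim|P|^{-1/2}\omega_{PR}$. By \eqref{eq:dom},
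\[
|V(x)(\varrho_{\vj}*T_\psi t)(x)|\lesssim(\Uc\{|Vt_{\vi}|\})_{\vj}(x),
\]
and Proposition \ref{prop:U} applies again.

The identity $T_\psi S_\varphi f=f$ is Lemma \ref{lem:fourier}\eqref{it:repr}.
\end{proof}

\begin{remark}\label{rem:doubling}
In \cite[Section 6.2]{BCHYY}, this theorem is also stated for any admissible $X$ with $V(x)$ replaced, on each $P\in\D$, by a constant invertible matrix $V_P$. The assumption is that $|V_PV_R^{-1}|\lesssim\omega_{PR}^{-1}$ for some choice of the three parameters. The proof above covers this version. The kernel $K$ becomes $|V_PV_R^{-1}|$, which is absorbed by taking $\vD,\vE,\vF$ large, and one applies the unweighted case of Proposition \ref{prop:U}.
\end{remark}

\section{The $T(1)$ theorem}\label{sec:T1}

It remains to show that a singular integral has an almost diagonal matrix. No weights appear in this step. Subsection \ref{ss:one} proves an estimate in one parameter, and Subsection \ref{ss:multi} applies it to each parameter in turn.

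\subsection{The one-parameter case}\label{ss:one}

Fix $E,F>0$ and $W\in\N$, and integers $G,H$ with $-1\le G<E$ and $-1\le H<F$.

A \emph{difference quotient of order $\alpha>0$} with step $u\ne0$ is an operator
\[
\mathbb Dg(x)=|u|^{-\theta}[\partial^\gamma g(x)-\partial^\gamma g(x-u)],\qquad\alpha=|\gamma|+\theta,\quad0<\theta\le1.
\]
The quotient of order $0$ is the identity, with step $0$. Fix $\phi\in C_c^\infty(\R^n)$ with integral one and support in the unit ball, and let
\[
\Phi_\eps^{x,y}:=\eps^{-2n}\phi\big(\tfrac{\cdot-x}\eps\big)\otimes\phi\big(\tfrac{\cdot-y}\eps\big).
\]

\begin{definition}\label{def:test}
The family $\Ts\subset C_c^\infty(\R^n\times\R^n)$ consists of the following functions.
\begin{enumerate}[\rm(i)]
\item\label{it:WBP} The functions $\rho^{-n}\eta\otimes\xi$, where $\eta,\xi$ are supported in a common ball of radius $\rho$ and $|\partial^\gamma\eta|,|\partial^\gamma\xi|\le\rho^{-|\gamma|}$ for $|\gamma|\le W$.
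\item\label{it:CZ} The functions $|x-y|^{n+\alpha+\beta}\,\mathbb D_x\mathbb D_y\Phi_\eps^{x,y}$. Here $\mathbb D_x,\mathbb D_y$ act on the parameters $x,y$, have orders $\alpha,\beta$ and steps $u,v$, and
\[
(\alpha,\beta)\in\{(E,0),\,(0,F),\,(E,(F-E)_+)\},\qquad|u|+|v|<\tfrac12|x-y|,\qquad\eps<\tfrac13|x-y|.
\]
\end{enumerate}
A distribution $\Kc\in\Sc'(\R^n\times\R^n)$ is \emph{cancellative} if $\pair\Kc{b\otimes\chi_i\mathfrak p}\to0$ whenever
\begin{itemize}
\item $\mathfrak p$ is a polynomial of degree at most $G$,
\item $b\in C_c^\infty$ has vanishing moments up to order $G$, and
\item the $\chi_i\in C_c^\infty$ are uniformly bounded and eventually equal to one on each compact set,
\end{itemize}
and if the same holds for $\pair\Kc{\chi_i\mathfrak p\otimes b}$ with $H$ in place of $G$. A polynomial of degree at most $-1$ is zero.
\end{definition}

Boundedness of $\Kc$ on the functions \eqref{it:WBP} is the weak boundedness property. Boundedness on the functions \eqref{it:CZ} expresses the kernel estimates. Cancellation means that $T(y^\gamma)=0$ for $|\gamma|\le G$ and $T^*(x^\gamma)=0$ for $|\gamma|\le H$.

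A \emph{bump} on a ball of radius $\rho$ is a smooth $\eta$ supported in that ball with $|\partial^\gamma\eta|\le C_\gamma\rho^{-|\gamma|}$ for all $\gamma$. Implicit constants may depend on the $C_\gamma$. Fix an integer $N$ with $2N>\max(E,F)$. An \emph{atom} is a function $\rho^{2N}\Delta^N\eta$, where $\eta$ is a bump and $\Delta$ is the Laplacian. The second half of the next proof is the classical subtraction of a Taylor polynomial, as in \cite{FTW}.

\begin{lemma}\label{lem:atoms}
Let $\Kc$ be cancellative with $|\pair\Kc\Xi|\le1$ for all $\Xi\in\Ts$. Let $\lambda\in[G,G+1]$ and $\mu\in[H,H+1]$ satisfy $\lambda<E$ and $\mu<F$. If $b$ and $\tilde b$ are atoms on $B(x_0,\rho)$ and $B(y_0,\sigma)$, then
\begin{equation}\label{eq:atoms}
|\pair\Kc{b\otimes\tilde b}|\lesssim\Big(1+\frac{|x_0-y_0|}{\rho\vee\sigma}\Big)^{-n-F}
\begin{cases}\rho^n(\rho/\sigma)^\lambda,&\rho\le\sigma,\\ \sigma^n(\sigma/\rho)^\mu,&\sigma\le\rho.\end{cases}
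\end{equation}
\end{lemma}

\begin{proof}
Let $0\le\alpha<2N$. The functional $g\mapsto\int bg$ is a superposition, of total mass $\lesssim\rho^{n+\alpha}$, of quotients $\mathbb Dg(x)$ of order $\alpha$ with $x\in B(x_0,\rho)$ and step shorter than $\rho$. This is trivial for $\alpha=0$. Otherwise write $b=\sum_\gamma\partial^\gamma b_\gamma$, where $|\gamma|$ is the largest integer below $\alpha$. We can take the $b_\gamma$ to be supported in the ball, with $\int b_\gamma=0$ and $\|b_\gamma\|_1\lesssim\rho^{n+|\gamma|}$. Then
\[
\int bg=\pm\sum_\gamma\int b_\gamma(x)[\partial^\gamma g(x_0)-\partial^\gamma g(x)]\,dx,
\]
which is of the stated form. The same holds for $\tilde b$.

The smooth functions $\Kc_\eps(x,y):=\pair\Kc{\Phi_\eps^{x,y}}$ tend to $\Kc$ as distributions. In the range of Definition \ref{def:test}\eqref{it:CZ}, they satisfy $|\mathbb D_x\mathbb D_y\Kc_\eps(x,y)|\le|x-y|^{-n-\alpha-\beta}$. Put $\delta:=|x_0-y_0|$. Letting $\eps\to0$, we obtain, for each of the three pairs $(\alpha,\beta)$,
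\begin{equation}\label{eq:far}
|\pair\Kc{b\otimes\tilde b}|\lesssim\rho^{n+\alpha}\sigma^{n+\beta}\delta^{-n-\alpha-\beta}\qquad\text{if }\delta\ge10(\rho+\sigma).
\end{equation}
Likewise, the pair $(E,0)$ gives
\begin{equation}\label{eq:tail}
|\pair\Kc{b\otimes g}|\lesssim\rho^{n+E}\int\frac{|g(y)|\,dy}{|y-x_0|^{n+E}}\qquad\text{if }g\in C_c^\infty\text{ vanishes on }B(x_0,10\rho).
\end{equation}

\emph{Case $\delta\ge10(\rho+\sigma)$.} Use \eqref{eq:far} with $(E,(F-E)_+)$ if $\rho\le\sigma$, and with $(0,F)$ if $\sigma\le\rho$. This gives \eqref{eq:atoms}, even with $E,F$ in place of $\lambda,\mu$.

\emph{Case $\delta<10(\rho+\sigma)$.} Suppose that $\rho\le\sigma$. Let $\mathfrak p$ be the Taylor polynomial of degree $G$ of $\tilde b$ at $x_0$, and $g:=\tilde b-\mathfrak p$. With $z:=|y-x_0|/\sigma$, we have $|g(y)|\lesssim z^{G+1}$ for $z\le1$ and $|g(y)|\lesssim z^G$ for $z\ge1$. (For $G=-1$, the latter holds because $z\le21$ on the support of $\tilde b$.) Hence $|g(y)|\lesssim z^\lambda$.

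Take $\chi\in C_c^\infty(B(0,20))$ with $\chi=1$ on $B(0,10)$, and let $\chi_i(y):=\chi((y-x_0)/(2^i\rho))$. By cancellation,
\[
\pair\Kc{b\otimes\tilde b}=\pair\Kc{b\otimes\chi_0g}+\lim_{i\to\infty}\pair\Kc{b\otimes(\chi_i-\chi_0)g}.
\]
By Taylor's theorem, $(\sigma/\rho)^{G+1}\chi_0g$ is a bump on $B(x_0,20\rho)$. Weak boundedness and \eqref{eq:tail} thus give
\[
|\pair\Kc{b\otimes\tilde b}|\lesssim\rho^n\Big(\frac\rho\sigma\Big)^{G+1}+\rho^{n+E}\int_{|y|\ge10\rho}\Big(\frac{|y|}\sigma\Big)^\lambda\frac{dy}{|y|^{n+E}}\lesssim\rho^n\Big(\frac\rho\sigma\Big)^\lambda.
\]
If $\sigma\le\rho$, exchange the variables and use $(0,F),H,\mu$ in place of $(E,0),G,\lambda$.
\end{proof}

\subsection{The multi-parameter case}\label{ss:multi}

Let $\vE,\vF,\vec G,\vec H,\vec W$ have components as in Subsection \ref{ss:one}, and let $\Ts_\nu$ be the corresponding family in the variables $(x_\nu,y_\nu)$.

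\begin{definition}\label{def:CZK}
A distribution $\Kc\in\Sc'(\R^{\vn}\times\R^{\vn})$ belongs to $\operatorname{CZK}(\vE,\vF,\vec G,\vec H,\vec W)$ if
\begin{enumerate}[\rm(i)]
\item\label{it:bdd} $|\pair\Kc{\Xi_1\otimes\dots\otimes\Xi_k}|\lesssim1$ for all $\Xi_\nu\in\Ts_\nu$;
\item\label{it:canc} for each $\nu$, testing $\Kc$ against arbitrary $\eta_\iota\otimes\xi_\iota$ with $\eta_\iota,\xi_\iota\in C_c^\infty(\R^{n_\iota})$, for all $\iota\ne\nu$, leaves a cancellative distribution in $(x_\nu,y_\nu)$.
\end{enumerate}
\end{definition}

\begin{remark}
Condition \eqref{it:bdd} combines kernel estimates in some variables with weak boundedness in the others, in the manner of \cite{Jou,Ou,PV}. The class of the same name in \cite[Section 10.2]{BCHYY} imposes the same conditions, up to normalising constants. It also requires further difference estimates and continuity off the diagonals. It is therefore contained in ours.
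\end{remark}

We are ready for the main theorem.

\begin{theorem}[The $T(1)$ theorem]\label{thm:T1}
Let $(\vp,\vq,\pi,V)$ be one of the main cases, with $r$ as in Definition \ref{def:cases}. Let $\vs\in\R^k$ and $\tau\ge0$. Let $T:\Sc\to\Sc'$ be given by $\pair{Tf}g=\pair\Kc{g\otimes f}$, where $\Kc\in\operatorname{CZK}(\vE,\vF,\vec G,\vec H,\vec W)$ for some $\vec W$, and
\begin{align*}
\vE&>(\tau\vn+\vs)_+,&\vF&>\big[(\tfrac1r-1)\vn-\vs\big]_+\vee(\tfrac1r+\tau-1)\vn,\\
\vec G&\ge\lfloor\tau\vn+\vs\rfloor_+,&\vec H&\ge\lfloor(\tfrac1r-1)\vn-\vs\rfloor.
\end{align*}
Then some bounded operator $\widetilde T$ on $\Atau(V)$ coincides with $T$ on $\Sc_0$.
\end{theorem}

\begin{proof}
The hypotheses allow us to choose $\vec\lambda$ and $\vec\mu$, with components as in Lemma \ref{lem:atoms}, such that
\[
\vec\lambda>\tau\vn+\vs,\qquad\vec\mu>(\tfrac1r-1)\vn-\vs.
\]
Then the triple $(\vn+\vF,\frac{\vn}2+\vec\lambda,\frac{\vn}2+\vec\mu)$ satisfies \eqref{eq:DEF}. Let $\omega_{PR}$ refer to this triple.

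\emph{Step 1: tensor products of atoms.} For each $\nu$, let $\Psi_\nu=b_\nu\otimes\tilde b_\nu$ be a product of two atoms on $\R^{n_\nu}$, and let $\beta_\nu$ be the right side of \eqref{eq:atoms} for them. We claim that, for $\nu=0,\dots,k$,
\[
|\pair\Kc{\Psi_1\otimes\dots\otimes\Psi_\nu\otimes\Xi_{\nu+1}\otimes\dots\otimes\Xi_k}|\lesssim\beta_1\cdots\beta_\nu\qquad\text{for all }\Xi_\iota\in\Ts_\iota.
\]
As in \cite{BCHYY,Jou}, we argue by induction. The case $\nu=0$ is Definition \ref{def:CZK}\eqref{it:bdd}. To pass from $\nu-1$ to $\nu$, freeze all factors except the $\nu$th. The frozen factors are finite sums of tensor products of $C_c^\infty$ functions, so the resulting distribution in $(x_\nu,y_\nu)$ is cancellative. By the induction hypothesis, it is $O(\beta_1\cdots\beta_{\nu-1})$ on $\Ts_\nu$. Lemma \ref{lem:atoms} completes the step.

\emph{Step 2: the matrix of $T$.} Let $(\varphi,\psi)$ be a pair and $b_{PR}:=\pair{T\psi_R}{\overline{\varphi_P}}$. Since its spectrum avoids the origin, $\psi^{(\nu)}=\Delta^Ng$ for some $g\in\Sc(\R^{n_\nu})$. Take a smooth partition of unity $\sum_{l\in\Z^{n_\nu}}\zeta(\cdot-l)=1$ with $\zeta$ supported in $B(0,\sqrt{n_\nu})$. For any fixed $M$,
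\[
\psi^{(\nu)}=\sum_l\Delta^N(\zeta(\cdot-l)g)=:\sum_l(1+|l|)^{-M}b_l,
\]
where the series converges in $\Sc$ and the $b_l$ are atoms on $B(l,\sqrt{n_\nu})$, uniformly in $l$. The same holds for $\overline{\varphi^{(\nu)}}$.

Rescale these expansions to $R_\nu$ and $P_\nu$, insert them into $b_{PR}$, and apply Step 1 with $\nu=k$. Shifts by $l$ and $l'$ side lengths increase the right side of \eqref{eq:atoms} by a factor $\lesssim[(1+|l|)(1+|l'|)]^{n_\nu+F_\nu}$, so the sums converge for large $M$. Taking account of the normalising factor $|P|^{-1/2}|R|^{-1/2}$, we get $|b_{PR}|\lesssim\omega_{PR}$.

\emph{Step 3: conclusion.} With $B:=\{b_{PR}\}$, the operator $\widetilde T:=T_\psi BS_\varphi$ is bounded on $\Atau(V)$ by Theorems \ref{thm:AD} and \ref{thm:phi}. Let $f\in\Sc_0$. By Lemma \ref{lem:fourier}\eqref{it:decay}, each component of $S_\varphi f$ is a column of an almost diagonal matrix satisfying \eqref{eq:DEF}. So $f\in\Atau(V)$ by the same two theorems. The expansion of $f$ in Lemma \ref{lem:fourier}\eqref{it:repr} converges in $\Sc$, whence $S_\varphi Tf=BS_\varphi f$. Expanding $Tf$ in the same way gives $\widetilde Tf=Tf$ in $\Sc_0'$.
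\end{proof}

\appendix

\section{Reducing operators revisited}\label{app}

Nothing above depends on this appendix. Its purpose is to show that the quasi-norm equivalence of \cite[Section 6.1]{BCHYY} also follows from our estimates.

Let $V\in\A_p$. A \emph{reducing operator} is a positive definite matrix $A_R$ with $|A_Re|\sim\ave{Ve}_{p,R}$ for all $e\in\C^m$. It exists by John's ellipsoid theorem, with constants depending only on $m$ and $p$; see \cite{FR04,Gold}. Testing on a basis gives $|A_RB|\sim\ave{VB}_{p,R}$ for all $m\times m$ matrices $B$. Put $A_{\vj}:=\sum_{R\in\D_{\vj}}A_R\one_R$.

\begin{theorem}
Let $\pi$ be admissible. Suppose that either $V\equiv A_R\equiv I$, or all $p_\nu$ equal $p$ and $V\in\A_p$. Let $f_{\vj}=\varphi_{\vj}*f$ with $f\in\Sc_0'$, or $f_{\vj}=t_{\vj}$. Put $f_{\vj}^*:=\sum_{P\in\D_{\vj}}\one_P\sup_P|A_Pf_{\vj}|$. Then
\[
\|\{A_{\vj}f_{\vj}\}\|_*\sim\|\{f_{\vj}^*\}\|_*\lesssim\|\{Vf_{\vj}\}\|_*.
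\]
All three quantities are comparable in the main cases, and also for any $\pi$ if all $q_\nu\le p$.
\end{theorem}

\begin{proof}
Let $A_R'$ be a reducing operator of $V^{-1}$ for the exponent $p'$. Taking adjoints, we find that $\ave{K(x,\cdot)}_{p',R}\sim|V(x)A_R'|$, and so $\ave{A_RV^{-1}}_{p',R}\sim|A_RA_R'|\lesssim[V]_{\A_p}$. With $a$ as in Section \ref{sec:AD} and $\frac1b:=\frac1a+\frac1{p'}$, H\"older's inequality gives
\begin{equation}\label{eq:red}
\ave{A_Rg}_{b,R}\lesssim\ave{Vg}_{a,R}.
\end{equation}
(If $V\equiv I$, take $b=a$.) For a rectangle $S\supset P\cup R$, apply \eqref{eq:red} on $S$ to $g=\one_Re$. This yields
\[
|A_Pe|\lesssim(|S|/|P|)^{1/p}|A_Se|\lesssim(|S|/|P|)^{1/p}(|S|/|R|)^{1/b}|A_Re|.
\]
So, for $P,R\in\D_{\vj}$, the norm $|A_PA_R^{-1}|$ grows at most polynomially in $|2^{\vj}(c_P-c_R)|$. By Lemma \ref{lem:fourier}\eqref{it:peetre} for $A_Pf_{\vj}$, or trivially if $f_{\vj}=t_{\vj}$, we get for every $M$
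\[
\sup_P|A_Pf_{\vj}|\lesssim\sup_{R\in\D_{\vj}}\big(1+|2^{\vj}(c_P-c_R)|\big)^{-M}\ave{A_Rf_{\vj}}_{b,R}.
\]
Let $\Uc_0$ denote $\Uc$ with $K\equiv1$. By $b\le a$ and \eqref{eq:red}, $f^*$ is dominated both by $\Uc_0\{|A_{\vi}f_{\vi}|\}$ and by $\Uc_0\{|Vf_{\vi}|\}$. Since also $|A_{\vj}f_{\vj}|\le f_{\vj}^*$, the unweighted case of Proposition \ref{prop:U} proves the first assertion.

For the converse, we have $|Vf_{\vj}|\le\gamma_{\vj}f_{\vj}^*$, where $\gamma_{\vj}:=|VA_{\vj}^{-1}|$ satisfies $\ave{\gamma_{\vj}}_{p,P}\lesssim1$ for $P\in\D_{\vj}$. If $x,y\in P$, then $\gamma_{\vj}(x)\le K(x,y)\gamma_{\vj}(y)$. H\"older's inequality in $y$ gives $\gamma_{\vj}(x)\lesssim\ave{K(x,\cdot)}_{a,P}$. Hence $|Vf_{\vj}|\lesssim(\Uc f^*)_{\vj}$, which settles the main cases.

If all $q_\nu\le p$, we use the duality argument that \cite{FR} attributes to Nazarov, as is done in \cite{BCHYY}. The weight $w:=|VA_P^{-1}|^a$ satisfies $w(x)/w(y)\le K(x,y)^a$, and hence $\ave w_{p/a,R}\ave{w^{-1}}_{(p/a)',R}\lesssim1$ on all rectangles. Dilating $P$ to a cube, we deduce from the reverse H\"older inequality that $\ave{\gamma_{\vj}}_{p+\eps,P}\lesssim1$. Let $0<c<\min_\nu q_\nu$ and $u:=((p+\eps)/c)'$. All exponents of the dual space $X_c'$ lie in $(u,\infty)$. If $g_{\vj}\ge0$ is constant on each $P\in\D_{\vj}$ and $h_{\vj}\ge0$, then
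\[
\sum_{\vj}\int(\gamma_{\vj}g_{\vj})^ch_{\vj}\lesssim\sum_{\vj}\int g_{\vj}(x)^c\sup_{R\ni x}\ave{h_{\vj}}_{u,R}\,dx\lesssim\|g\|_X^c\|h\|_{X_c'}.
\]
The last step is the unweighted case of Theorem \ref{thm:FS}, applied to $\{h_{\vj}^u\}$. Thus $\|\{\gamma_{\vj}g_{\vj}\}\|_X\lesssim\|g\|_X$. It remains to take $g_{\vj}=2^{\vj\cdot\vs}\one_{\Omega_{\vj}}f_{\vj}^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} M. Bownik and D. Cruz-Uribe, \emph{Extrapolation and factorization of matrix weights}, arXiv:2210.09443.

\bibitem{BCHYY} F. Bu, Y. Chen, T. P. Hyt\"onen, D. Yang, and W. Yuan, \emph{Real-variable theory of matrix-weighted multi-parameter Besov--Triebel--Lizorkin-type spaces}, arXiv:2603.25137.

\bibitem{BHYY2} F. Bu, T. Hyt\"onen, D. Yang, and W. Yuan, \emph{Matrix-weighted Besov-type and Triebel--Lizorkin-type spaces II}, J. Lond. Math. Soc. (2025).

\bibitem{BHYY3} F. Bu, T. Hyt\"onen, D. Yang, and W. Yuan, \emph{Matrix-weighted Besov-type and Triebel--Lizorkin-type spaces III}, Math. Z. (2024).

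\bibitem{BYYZ} F. Bu, D. Yang, W. Yuan, and M. Zhang, \emph{Matrix-weighted Besov--Triebel--Lizorkin spaces of optimal scale: real-variable characterizations, invariance on integrable index, and Sobolev-type embedding}, arXiv:2505.02136.

\bibitem{CL} X. Cen and P. Lu, \emph{Sharp Fefferman--Stein inequalities for matrix reducing maximal operators}, arXiv:2611.39537.

\bibitem{CG} M. Christ and M. Goldberg, \emph{Vector $A_2$ weights and a Hardy--Littlewood maximal function}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem{CF} R. R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974).

\bibitem{CMP} D. Cruz-Uribe, J. M. Martell, and C. P\'erez, \emph{Weights, Extrapolation and the Theory of Rubio de Francia}, Birkh\"auser, 2011.

\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. 120 (1984).

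\bibitem{DKPS} K. Domelevo, S. Kakaroumpas, S. Petermichl, and O. Soler i Gibert, \emph{Boundedness of Journ\'e operators with matrix weights}, J. Math. Anal. Appl. (2024).

\bibitem{FJ} M. Frazier and B. Jawerth, \emph{A discrete transform and decompositions of distribution spaces}, J. Funct. Anal. 93 (1990).

\bibitem{FR04} M. Frazier and S. Roudenko, \emph{Matrix-weighted Besov spaces and conditions of $A_p$ type for $0<p\le1$}, Indiana Univ. Math. J. 53 (2004).

\bibitem{FR} M. Frazier and S. Roudenko, \emph{Littlewood--Paley theory for matrix-weighted function spaces}, Math. Ann. 380 (2021).

\bibitem{FTW} M. Frazier, R. Torres, and G. Weiss, \emph{The boundedness of Calder\'on--Zygmund operators on the spaces $\dot F_p^{\alpha,q}$}, Rev. Mat. Iberoam. 4 (1988).

\bibitem{Gold} M. Goldberg, \emph{Matrix $A_p$ weights via maximal functions}, Pacific J. Math. 211 (2003).

\bibitem{HLYY} T. P. Hyt\"onen, Y. Li, D. Yang, and W. Yuan, \emph{Real-variable theory of function spaces with operator-valued $A_p$ weights in Banach spaces}, arXiv:2604.18303.

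\bibitem{JMZ} B. Jessen, J. Marcinkiewicz, and A. Zygmund, \emph{Note on the differentiability of multiple integrals}, Fund. Math. 25 (1935).

\bibitem{Jou} J.-L. Journ\'e, \emph{Calder\'on--Zygmund operators on product spaces}, Rev. Mat. Iberoam. 1 (1985).

\bibitem{KN} S. Kakaroumpas and Z. Nieraeth, \emph{Multilinear matrix weights}, arXiv:2412.15026.

\bibitem{KS} S. Kakaroumpas and O. Soler i Gibert, \emph{Vector valued estimates for matrix weighted maximal operators and product BMO}, arXiv:2407.16776.

\bibitem{Ou} Y. Ou, \emph{Multi-parameter singular integral operators and representation theorem}, Rev. Mat. Iberoam. 33 (2017).

\bibitem{Pee} J. Peetre, \emph{On spaces of Triebel--Lizorkin type}, Ark. Mat. 13 (1975).

\bibitem{PV} S. Pott and P. Villarroya, \emph{A $T(1)$ theorem on product spaces}, arXiv:1105.2516.

\bibitem{Vuo} E. Vuorinen, \emph{The strong matrix weighted maximal operator}, Adv. Math. (2024); arXiv:2306.03858.

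\bibitem{Wat} C. Waters, \emph{$A_\infty$ and sharp off-diagonal extrapolation for matrix weights}, arXiv:2612.47117.

\end{thebibliography}

\end{document}
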